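\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[thm]
\newtheorem{defi}[thm]{Definition}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Ints{{\mathbf Z}}
\newcommand\Reals{{\mathbf R}}
\newcommand\Tcirc{{\mathbf T}}
\newcommand\Ac{{\mathcal A}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Uc{{\mathcal U}}
\newcommand\mean{{\mathfrak m}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\id{\mathrm{id}}
\newcommand\op{\mathrm{op}}
\newcommand\hc{h_{\mathrm{CNT}}}

\begin{document}

\title{Dynamical entropy is carried by asymptotically abelian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a trace preserving automorphism of a finite von Neumann algebra $M$. We prove that the Sauvageot--Thouvenot entropy of $\alpha$ is the supremum of the entropies of certain asymptotically abelian systems contained in amplifications of $M$. For hyperfinite $M$ this is a formula for the Connes--St\o rmer entropy. If $M$ is a free group factor, these systems are always injective. The amplification cannot be avoided: a free group factor has an automorphism of infinite entropy under which no two nonscalar elements commute asymptotically. We also show that the Rokhlin--Sinai theorem fails for the hyperfinite II$_1$ factor: completely positive entropy does not imply the K--property.
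\end{abstract}

\maketitle

\section*{Introduction and description of results.}

An automorphism $\alpha$ of a von Neumann algebra will be called {\em asymptotically abelian} if, for all $x$ and $y$, the commutators $[x,\alpha^m(y)]$ tend strongly to zero in density. It is a guiding principle of noncommutative ergodic theory that the dynamical entropy of Connes and St\o rmer~\cite{CS}, of Connes, Narnhofer and Thirring~\cite{CNT} and of Sauvageot and Thouvenot~\cite{ST} measures commutativity of this kind as well as randomness. The principle is formulated in the introduction to St\o rmer's survey~\cite{S2}; the book~\cite{NS} contains a full account of the theory.

Much of the evidence for it comes from free probability. St\o rmer~\cite{S1} proved that the free shift has entropy zero. Dykema and Shlyakhtenko~\cite{DS} proved that even the topological entropy vanishes for all Bogoljubov automorphisms of extended Cuntz--Pimsner algebras over finite dimensional algebras, and with Brown~\cite{BDS} they showed that free products over such algebras create no new topological entropy. Narnhofer and Thirring~\cite{NT2} derived zero entropy from asymptotic anticommutation. Each of these results starts from a specific kind of noncommutativity.

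The results we know that deduce commutativity from entropy assume that the entropy is as large as possible. Haagerup and St\o rmer~\cite{HS} showed that finite dimensional algebras of maximal joint entropy contain large commuting subalgebras, and Benatti and Narnhofer~\cite{BN} showed that entropic K--systems of type II$_1$ are asymptotically abelian. Our purpose is to turn the principle into a theorem about arbitrary trace preserving automorphisms.

In~\S\ref{sec:main} we associate to a tracial system $(M,\tau,\alpha)$ its {\em components}. These are asymptotically abelian systems $(C,\psi,\theta)$ lying in semifinite algebras that have $M$ as an invariant corner. The main result, Theorem~\ref{thm:main}, says that every stationary coupling of $M$ with a classical system factors through a component, and that
\[
h(\alpha)=\sup\{\,h(\theta|_C)\mid C\text{ a component of }(M,\tau,\alpha)\,\}.
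\]
Here $h$ is the entropy of Sauvageot and Thouvenot. It dominates that of~\cite{CNT} and agrees with it on injective algebras. No ergodicity or approximation property is assumed.

One half of the proof applies the dichotomy between compact and weakly mixing extensions to the Stinespring module of a coupling. The dichotomy is due to Furstenberg and Zimmer, and to Popa~\cite{P1} in the tracial setting (see also~\cite{AET},~\cite{JS}). The other half realizes an asymptotic commutant as a noncommutative Poisson boundary in the sense of Izumi~\cite{I}, and uses this to show that compressing a component to $M$ loses no information per unit time.

Two consequences are drawn in~\S\ref{sec:appl}. First, if $M$ is a free group factor then all components are injective. So the entropy of {\em every} automorphism of a free group factor is an amenable phenomenon. Second, a weakly mixing automorphism whose out-of-time-order correlations $\tau(a\alpha^m(b)c\alpha^m(d))$ decay is disjoint from all classical systems, and so has entropy zero.

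In~\S\ref{sec:ex} we give two examples. The first shows that one really has to leave $M$ to find the commutativity. The second concerns the theorem of Rokhlin and Sinai~\cite{RS} that completely positive entropy is equivalent to the K--property. Both notions have noncommutative versions~\cite{NT1},~\cite{GN}, and the second implies the first. We have not found the converse decided in the literature. Theorem~\ref{thm:RS} shows that it is false, even for asymptotically abelian automorphisms of the hyperfinite II$_1$ factor.

The first two sections are preparatory. We note that our theorems concern entropy with respect to a trace on $M$, although the components are allowed to be nontracial. We prove no corresponding statement for topological entropy.

\section*{Standard notation.}

A {\em system} $(N,\phi,\alpha)$ consists of a von Neumann algebra, a faithful normal state and a $\phi$--preserving automorphism. It is {\em tracial} if $\phi$ is a trace and {\em classical} if $N$ is abelian. An element $x$ is {\em centered} if $\phi(x)=0$. We abbreviate ``unital completely positive'' to u.c.p., put $\eta(t)=-t\log t$, and use $\|\cdot\|_1$ and $\|\cdot\|_2$ for the norms defined by a trace.

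Convergence {\em in density} is convergence along the filter of subsets of $\Ints$ that have density one with respect to the intervals $[-n,n]$. A {\em mean} $\mean$ is a weak$^*$ cluster point in $\ell^\infty(\Ints)^*$ of the averages over these intervals. Means are translation invariant, and we apply them to bounded sequences in von Neumann algebras in the weak$^*$ sense. A bounded nonnegative sequence tends to zero in density if and only if all its means vanish. Strong convergence always means $\sigma$--strong convergence.

\section{Preliminaries on couplings.}
\label{sec:prelim}

For a faithful normal state $\phi$ on $N$, with GNS vector $\Omega$ and modular conjugation $J$, put
\[
\langle x,y\rangle_\phi=(xJy^*J\Omega,\Omega),\qquad(x,y\in N).
\]
This is a symmetric bilinear form. If $\phi=\Tr(\rho\,\cdot)$, it equals $\Tr(\rho^{1/2}x\rho^{1/2}y)$. By Takesaki's theorem, a von Neumann subalgebra invariant under the modular group is the range of a $\phi$--preserving conditional expectation, and its form is the restriction of the form of $N$. By~\cite{AC}, a state preserving u.c.p.\ map $K:(N_1,\phi_1)\to(N_2,\phi_2)$ has a u.c.p.\ transpose $K^\sharp:N_2\to N_1$, determined by $\langle K^\sharp(y),x\rangle_{\phi_1}=\langle y,K(x)\rangle_{\phi_2}$.

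A {\em coupling} of a classical system $(A,\mu,\sigma)$ with $(N,\phi,\alpha)$ is a u.c.p.\ map $\Phi:A\to N$ such that $\phi\circ\Phi=\mu$ and $\Phi\circ\sigma=\alpha\circ\Phi$. By the Radon--Nikodym theorem for the commutant, the states
\[
\lambda_\Phi(y\otimes f)=\langle y,\Phi(f)\rangle_\phi
\]
are exactly the stationary couplings of~\cite{ST}, namely the $\alpha\otimes\sigma$--invariant states on $N\otimes A$ with marginals $\phi$ and $\mu$.

Let $S$ denote relative entropy, so that $S(\Tr(a\,\cdot),\Tr(b\,\cdot))=\Tr a(\log a-\log b)$. For a positive functional $\lambda$ on $N\otimes A$ and a finite partition $\xi$ of $1$ into projections of $A$, put
\[
H_\lambda(\xi|N)=-\sum_{p\in\xi}S\bigl(\lambda(\cdot\otimes p),\lambda(\cdot\otimes1)\bigr).
\]
We write $H_\Phi$ when $\lambda=\lambda_\Phi$. If $\phi$ is a trace, then $H_\Phi(\xi|N)=\sum_p\phi(\eta(\Phi(p)))$. We need the following standard properties (see~\cite{OP},~\cite{NS}). They come, respectively, from lower semicontinuity, from monotonicity, and from Donald's identity together with joint convexity of $S$.
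\begin{enumerate}
\item[(H1)] $H_\lambda(\xi|N)$ is upper semicontinuous for pointwise convergence of $\lambda$.
\item[(H2)] If $K:N_0\to N$ is u.c.p., then $H_\lambda(\xi|N)\le H_{\lambda\circ(K\otimes\id)}(\xi|N_0)$.
\item[(H3)] $H_\lambda(\xi\vee\zeta|N)\le H_\lambda(\xi|N)+H_\lambda(\zeta|N)$.
\end{enumerate}
The Sauvageot--Thouvenot entropy is
\[
h(\alpha)=\sup\bigl\{h_\mu(\xi,\sigma)-H_\Phi(\xi|N)\bigr\}.
\]
The supremum is over all classical systems, couplings and partitions, and $h_\mu(\xi,\sigma)$ is the Kolmogorov--Sinai entropy of $\xi$.

A {\em channel} is a u.c.p.\ map $\gamma$ from a finite dimensional C$^*$--algebra $B$ into $N$. Recall from~\cite{CNT} that
\[
H(\gamma_1,\ldots,\gamma_n)=\sup\Bigl\{\sum_I\eta(\phi_I(1))+\sum_{j=1}^n\sum_iS(\phi^{(j)}_i\circ\gamma_j,\phi\circ\gamma_j)\Bigr\}.
\]
Here the supremum is over finite decompositions $\phi=\sum_I\phi_I$ into positive functionals indexed by $I=(i_1,\ldots,i_n)$, and $\phi_i^{(j)}$ is the sum of the $\phi_I$ with $i_j=i$. One puts
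\[
\hc(\gamma;\alpha)=\lim_n\tfrac1nH(\gamma,\alpha\circ\gamma,\ldots,\alpha^{n-1}\circ\gamma),\qquad
\hc(\alpha)=\sup_\gamma\hc(\gamma;\alpha).
\]
Always $\hc(\alpha)\le h(\alpha)$, and equality holds if $N$ is injective; see~\cite{ST} and~\cite[Chapter~5]{NS}.

Write $\xi_n=\xi\vee\cdots\vee\sigma^{n-1}(\xi)$. The decompositions $\phi=\sum_{p\in\xi_n}\lambda_\Phi(\cdot\otimes p)$ give
\begin{equation}
\label{eq:cnt}
\hc(\gamma;\alpha)\ge h_\mu(\xi,\sigma)-H_{\lambda_\Phi\circ(\gamma\otimes\id)}(\xi|B).
\end{equation}

\begin{lemma}
\label{lem:rate}
For every coupling $\Phi$ and every partition $\xi$,
\[
h(\alpha)\ge h_\mu(\xi,\sigma)-\liminf_n\tfrac1nH_\Phi(\xi_n|N).
\]
\end{lemma}

\begin{proof}
Tensor $A$ with the rotation on $\ell^\infty(\Ints/n\Ints)$, and compose $\Phi$ with the expectation onto $A$. Let $\zeta$ be the partition consisting of the projections $p\otimes\delta_0$, ($p\in\xi_n$), and $1\otimes(1-\delta_0)$. Its translates generate an algebra containing $\xi$, so its Kolmogorov--Sinai entropy is at least $h_\mu(\xi,\sigma)$. Directly from the definition,
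\[
H(\zeta|N)=\tfrac1nH_\Phi(\xi_n|N)+\eta(\tfrac1n)+\eta(1-\tfrac1n).
\]
Now let $n\to\infty$.
\end{proof}

For normal states $\omega$ and $\omega'$ on $N$, let $\Ac(\omega,\omega')$ be the inner product of their representing vectors in the natural cone. For states with densities $a$ and $b$ this is $\Tr(a^{1/2}b^{1/2})$. The variational formula of Pusz--Woronowicz and Kosaki~\cite{Ko} states that
\begin{equation}
\label{eq:var}
\Ac(\omega,\omega')=\frac1\pi\int_0^\infty F_t(\omega,\omega')\,\frac{dt}{\sqrt t},
\end{equation}
where
\[
F_t(\omega,\omega')=\inf_{x\in N}\bigl\{\omega((1-x)^*(1-x))+t^{-1}\omega'(xx^*)\bigr\}.
\]

\begin{lemma}
\label{lem:aff}
Let $P$ be a von Neumann algebra with a faithful normal semifinite trace and let $D\subseteq P$ be a von Neumann subalgebra. Let $(T_i)$ be a net of normal trace preserving u.c.p.\ maps on $P$ that fix $D$ pointwise. Suppose that, for every bounded net $(x_i)$ in $P$, all weak$^*$ cluster points of $(T_i(x_i))$ lie in $D$. Then for normal states $\omega,\omega'$ on $P$ with bounded densities,
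\[
\lim_i\Ac(\omega\circ T_i,\omega'\circ T_i)=\Ac(\omega|_D,\omega'|_D).
\]
\end{lemma}

\begin{proof}
By the Powers--St\o rmer inequality, replacing $\omega'$ with $(1-\frac1k)\omega'+\frac1k\omega$ changes each term by at most $(2/k)^{1/2}$. So we may assume $\omega\le k\omega'$.

Fix $t>0$. We first show that the infimum defining $F_t(\omega\circ T_i,\omega'\circ T_i)$ is attained in a ball independent of $i$. Let $a\le kb$ be the (bounded) densities of these two states. Write $a^{1/2}=b^{1/2}w$ with $\|w\|\le\sqrt k$, and put
\[
x_i=\int_0^\infty e^{-sb/t}\,a\,e^{-sa}\,ds=\int_0^\infty(b^{1/2}e^{-sb/t})\,w\,(a^{1/2}e^{-sa})\,ds.
\]
By the Cauchy--Schwarz inequality the integral converges weakly, and $\|x_i\|\le\frac12\sqrt{kt}$. Differentiating the integrand in $s$ gives $t^{-1}bx_i+x_ia=a$. This equation says that $x_i$ is a critical point of the convex function being minimized. So $x_i$ is a minimizer.

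Put $y_i=T_i(x_i)$. The Kadison--Schwarz inequality and the identity $T_i|_D=\id$ give
\[
\omega((1-y_i)^*(1-y_i))+t^{-1}\omega'(y_iy_i^*)\le F_t(\omega\circ T_i,\omega'\circ T_i)\le F_t(\omega|_D,\omega'|_D).
\]
The left side is a weak$^*$ lower semicontinuous function of $y_i$, and the cluster points of $(y_i)$ lie in $D$. Hence the middle term converges to the right one. As functions of $t$, both are decreasing and bounded by $\min(1,t^{-1})$. Therefore the integrals in~\eqref{eq:var} converge as well.
\end{proof}

\section{Asymptotic commutants.}
\label{sec:comm}

Let $P$ be a von Neumann algebra with a faithful normal semifinite trace $\Tr$ and a trace preserving automorphism $\theta$. We abbreviate $\theta^m(x)$ to $x_m$. Let $\Fc$ be the upward directed set of $\theta$--fixed projections of finite trace. We call $(P,\Tr,\theta)$ {\em tight} if $\sup\Fc=1$, or equivalently if $\Tr$ is semifinite on the fixed point algebra. Tightness passes to corners cut out by fixed projections, and we assume it throughout this section. It is used through the following observation: for $x\in P$ and $p,q\in\Fc$, the number
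\begin{equation}
\label{eq:tight}
\|(1-q)x_mp\|_2=\|(1-q)xp\|_2
\end{equation}
does not depend on $m$, and it tends to zero as $q$ increases in $\Fc$.

Write $x\sim y$ if $[x,y_m]\to0$ strongly in density. Equivalently, $\|[x,y_m]p\|_2\to0$ in density for every $p\in\Fc$. The {\em asymptotic commutant} of a self-adjoint set $X\subseteq P$ is
\[
X^\flat=\{x\in P\mid x\sim y\text{ for all }y\in X\}.
\]

\begin{lemma}
\label{lem:flat}
We have $x\sim y$ if and only if $\|q[x,y_m]q\|_2\to0$ in density for every $q\in\Fc$. For every self-adjoint set $X$, the set $X^\flat$ is a $\theta$--invariant von Neumann subalgebra of $P$. Moreover $X\subseteq X^{\flat\flat}$ and $X^{\flat\flat\flat}=X^\flat$.
\end{lemma}

\begin{proof}
For $p,p',q\in\Fc$ we have
\[
\|(1-q)xy_mp\|_2\le\|x\|\,\|(1-p')yp\|_2+\|(1-q)xp'\|_2\,\|y\|,
\]
and similarly for $y_mx$. Given $p$, choose first $p'$ and then $q\ge p$ large. Then $\|(1-q)[x,y_m]p\|_2$ is small uniformly in $m$, which proves the first assertion.

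It follows that $\sim$ is symmetric, and that $x\sim y$ implies $x^*\sim y^*$ and $\theta^{\pm1}(x)\sim y$. By the Leibniz rule, $X^\flat$ is an invariant unital $*$--algebra. For contractions $x,x',y$ we have
\[
\|[x-x',y_m]p\|_2\le\|(x-x')q\|_2+2\|(1-q)yp\|_2+\|(x-x')p\|_2 .
\]
So the unit ball of $X^\flat$ is strongly closed. The last two statements are formal consequences of symmetry.
\end{proof}

Given $c\in P$ and a mean $\mean$, define a completely positive map on $P$ by
\[
T_c(x)=\mean_m(c_m^*xc_m).
\]
It commutes with $\theta$.

\begin{lemma}
\label{lem:T}
The map $T_c$ is normal, and it is a bimodule map over $\{c,c^*\}^\flat$. If $y\in P$ and $\|y\|_1<\infty$, then $\|T_{c^*}(y)\|_1<\infty$ and
\[
\Tr(T_c(x)y)=\Tr(xT_{c^*}(y)),\qquad(x\in P).
\]
In particular, $T_u$ is u.c.p.\ and trace preserving when $u$ is unitary.
\end{lemma}

\begin{proof}
We may take $y\ge0$. For $p,q\in\Fc$,
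\[
\|(1-q)c_my^{1/2}\|_2\le\|c\|\,\|(1-p)y^{1/2}\|_2+\|(1-q)cp\|_2\,\|y\|^{1/2}.
\]
Hence $qc_myc_m^*q\to c_myc_m^*$ in $\|\cdot\|_1$, uniformly in $m$, as $q$ increases. Therefore
\[
\Tr(T_c(x)y)=\lim_q\mean_m\Tr(qxq\,c_myc_m^*)=\lim_q\Tr(qxq\,T_{c^*}(y)).
\]
Taking $x=1$ shows that $T_{c^*}(y)$ has finite trace. The duality formula follows, and it implies normality.

If $d\in\{c,c^*\}^\flat$, then $T_c(xd)-T_c(x)d=\mean_m(c_m^*x[d,c_m])=0$. Taking adjoints gives the left module property.
\end{proof}

The next result is an analogue of the Choquet--Deny theorem.

\begin{prop}
\label{prop:CD}
Let $C\subseteq P$ be a $\theta$--invariant von Neumann subalgebra, put $D=C^\flat$, and suppose $C\subseteq D$. Then there are nets $(T_i)$ and $(T_i^*)$ of normal trace preserving u.c.p.\ $D$--bimodule maps on $P$, commuting with $\theta$ and adjoint to each other with respect to $\Tr$, with the following property. For every bounded net $(x_i)$, all weak$^*$ cluster points of $(T_i(x_i))$ lie in $D$. In particular, there is a conditional expectation, not necessarily normal, from $P$ onto $D$.
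\end{prop}

\begin{proof}
Let $\mathcal T$ be the set of all maps $T_u$, where $u$ ranges over the unitaries of $C$ and $\mean$ over all means. These maps are normal $C$--bimodule maps, so they commute with each other:
\[
T_v(T_u(x))=\mean_m\,T_v(u_m^*xu_m)=\mean_m\,u_m^*T_v(x)u_m=T_u(T_v(x)).
\]

We show that their common fixed points lie in $D$. Suppose $T_u(x)=x$. Put $d^{(m)}=u_m^*xu_m-x$ and
\[
\delta=\mean_m(d^{(m)*}d^{(m)})=T_u(x^*x)-x^*x .
\]
By the bimodule property, each $d^{(m)}$ is fixed by $T_u$. So $T_u(d^{(m)*}d^{(m)})\ge d^{(m)*}d^{(m)}$, and by normality $T_u(\delta)\ge\delta$. Hence, for every $n$,
\[
0\le n\delta\le\sum_{j=0}^{n-1}T_u^j(\delta)=T_u^n(x^*x)-x^*x\le\|x\|^2 .
\]
Thus $\delta=0$, that is, $\mean_m\|[x,u_m]p\|_2^2=0$ for all $p\in\Fc$. If this holds for all $u$ and all $\mean$, then $x\in D$.

For $i=(\mathcal S,n)$, with $\mathcal S\subseteq\mathcal T$ finite and $n\ge1$, let
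\[
T_i=\prod_{T\in\mathcal S}\frac1n\sum_{j=0}^{n-1}T^j .
\]
Define $T_i^*$ in the same way, with each $u$ replaced by $u^*$. Then $\|TT_i-T_i\|\to0$ for every $T\in\mathcal T$. Since $T$ is normal, it fixes every cluster point of $(T_i(x_i))$, so these cluster points lie in $D$. Any point--weak$^*$ cluster point of $(T_i)$ is a conditional expectation onto $D$.
\end{proof}

\section{The entropy formula.}
\label{sec:main}

\begin{defi}
\label{def:comp}
Let $(M,\tau,\alpha)$ be a tracial system. An {\em enlargement} of it is a tight triple $(P,\Tr,\theta)$, together with a $\theta$--fixed projection $e$ of central support $1$ and an identification of $(ePe,\Tr,\theta)$ with $(M,\tau,\alpha)$. We write $\psi=\Tr(e\,\cdot)$.

A {\em component} of $(M,\tau,\alpha)$ is a von Neumann subalgebra $C$ of an enlargement such that
\[
C=C^{\flat\flat}\subseteq C^\flat
\]
and $\psi$ is faithful on $C^\flat$.
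\end{defi}

Thus $P$ is a corner of $M\mathbin{\overline\otimes}B(\Hc)$ for some Hilbert space $\Hc$, and $(C,\psi,\theta)$ is an asymptotically abelian system. If $\alpha$ is itself asymptotically abelian, then $C=P=M$ is a component.

\begin{thm}
\label{thm:main}
Let $(M,\tau,\alpha)$ be a tracial system.
\begin{enumerate}
\item[(a)] For every coupling $\Phi:A\to M$ there are a component $C$ and a coupling $\Psi:A\to C$ such that $\Phi(f)=e\Psi(f)e$ for all $f\in A$.
\item[(b)] $h(\alpha)=\sup_Ch(\theta|_C)$, where $C$ ranges over the components of $(M,\tau,\alpha)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Phi$ be a coupling with $(A,\mu,\sigma)$. Let $\Hc$ be the Hilbert space obtained from the algebraic tensor product $A\odot M$ and the form
\[
(f\otimes x,g\otimes y)=\tau(y^*\Phi(g^*f)x).
\]
It carries a normal right action of $M$; let $P_0$ be the commutant of this action. Left multiplication gives a representation $\pi:A\to P_0$. Let $e\in P_0$ be the projection onto the closure of $1\otimes M$, which is a copy of $L^2(M)$. Then $eP_0e=M$ and $e\pi(f)e=\Phi(f)$.

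Since $\pi(A)e\Hc$ is total in $\Hc$, the central support of $e$ is $1$. So $\tau$ extends uniquely to a faithful normal semifinite trace $\Tr$ on $P_0$. Conjugation by the unitary $f\otimes x\mapsto\sigma(f)\otimes\alpha(x)$ is an automorphism $\theta$ of $P_0$. It fixes $e$, extends $\alpha$, and satisfies $\theta\circ\pi=\pi\circ\sigma$. By uniqueness it preserves $\Tr$.

Let $z\ge e$ be the supremum of the set $\Fc$ of $\theta$--fixed projections of finite trace in $P_0$. Then $P_1=zP_0z$ is tight. Define $\Psi_1:A\to P_1$ by $\Psi_1(f)=z\pi(f)z$.

\begin{claim}
\label{claim:aa}
In $P_1$ we have $\Psi_1(A)\subseteq\Psi_1(A)^\flat$.
\end{claim}
\begin{proof}
Let $f,g\in\pi(A)$ and $p\in\Fc$. Since $f$ commutes with $g_m$,
\[
p[zfz,zg_mz]p=pg_m(1-z)fp-pf(1-z)g_mp .
\]
Up to adjoints the two terms have the same form. So by Lemma~\ref{lem:flat} it suffices to show that $\|pf(1-z)g_mp\|_2\to0$ in density. The square of this norm is $\Tr(X\theta^m(Y))$, where
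\[
X=(1-z)f^*pf(1-z),\qquad Y=(1-z)gpg^*(1-z)
\]
are positive elements of $L^2(P_0,\Tr)$.

By the mean ergodic theorem, the averages of $\theta^m(Y)$ converge in $\|\cdot\|_2$ to a $\theta$--fixed element $\overline Y$ with $0\le\overline Y\le\|g\|^2(1-z)$. For $t>0$, the spectral projection $1_{[t,\infty)}(\overline Y)$ belongs to $\Fc$, so it lies under both $z$ and $1-z$. Hence $\overline Y=0$, and Claim~\ref{claim:aa} follows.
\end{proof}

Put $D_1=\Psi_1(A)^\flat$ and let $s\in D_1$ be the support of $\psi|_{D_1}$. Then $s\ge e$ and $\theta(s)=s$. Being a fixed element of $D_1$, the projection $s$ commutes with $\Psi_1(A)$. Let $P=sP_1s$, which is an enlargement, and let $\Psi(f)=s\Psi_1(f)$.

In $P$, the asymptotic commutant of $\Psi(A)$ is $D=sD_1s$. It contains $\Psi(A)$, and $\psi$ is faithful on it. Put $C=D^\flat$. By Lemma~\ref{lem:flat}, $\Psi(A)\subseteq C$ and $C^\flat=D$. Also $\Psi(A)\subseteq D$ gives $C\subseteq\Psi(A)^\flat=D$. So $C$ is a component. Finally $e\Psi(f)e=\Phi(f)$, whence $\psi\circ\Psi=\mu$. This proves~(a).

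Let $K:C\to M$ be the map $K(c)=ece$. Then
\[
\lambda_\Psi(K^\sharp(y)\otimes f)=\tau(yK(\Psi(f)))=\lambda_\Phi(y\otimes f).
\]
By (H2), $H_\Psi(\xi|C)\le H_\Phi(\xi|M)$ for every $\xi$. Hence $h(\alpha)\le\sup_Ch(\theta|_C)$.

For the opposite inequality, let $C\subseteq P$ be an arbitrary component and put $D=C^\flat$. Take $T_i$ and $T_i^*$ from Proposition~\ref{prop:CD}, and put $\rho_i=T_i^*(e)$. This is a $\theta$--fixed positive contraction of trace one, and $\psi\circ T_i=\Tr(\rho_i\,\cdot)$.

\begin{claim}
\label{claim:form}
For $x,y\in C$ we have $\lim_i\Tr(\rho_i^{1/2}x\rho_i^{1/2}y)=\langle x,y\rangle_{\psi|_C}$.
\end{claim}
\begin{proof}
The modular group of $\psi|_D$ commutes with $\theta$, so it preserves the relation $\sim$ on $D$. It therefore preserves $C=D^\flat$. Hence it suffices to prove the claim with $D$ in place of $C$.

Let $b$ be a pointwise cluster point of the forms
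\[
(x,y)\mapsto\Tr(\rho_i^{1/2}x\rho_i^{1/2}y)-\langle x,y\rangle_{\psi|_D}
\]
on $D$. It is bounded, bilinear and symmetric, and $b(1,\cdot)=0$. Let $v\in D$ be unitary. The state $\omega'=\Tr(vev^*\,\cdot)$ satisfies $\omega'\circ T_i=\Tr(v\rho_iv^*\,\cdot)$, and $\omega'|_D$ is represented in the natural cone by $vJvJ\Omega$. So Lemma~\ref{lem:aff}, applied to $\psi$ and $\omega'$, gives $b(v,v^*)=0$.

Thus $b(e^{itx}-1,e^{-itx}-1)=0$ for self-adjoint $x\in D$. Dividing by $t^2$ and letting $t\to0$ gives $b(x,x)=0$. By polarization $b=0$, and Claim~\ref{claim:form} follows.
\end{proof}

Now let $\Psi:A\to C$ be any coupling, let $\xi$ be a partition and let $\epsilon>0$. Then $\Phi(f)=e\Psi(f)e$ defines a coupling with $M$. By Claim~\ref{claim:form} and (H1), we can choose first $i$ and then $\delta>0$ with the following properties. If
\[
\rho=\rho_i\,1_{[\delta,1]}(\rho_i),\qquad\rho'=\rho_i-\rho,\qquad\lambda(y\otimes f)=\Tr(\rho^{1/2}y\rho^{1/2}\Psi(f)),
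\]
then $\Tr\rho'<\epsilon$ and $H_\lambda(\xi|C)<H_\Psi(\xi|C)+\epsilon$. The support of $\rho$ has finite trace, and $\lambda$ is a $\theta\otimes\sigma$--invariant positive functional on $P\otimes A$. By (H3) and (H2),
\begin{equation}
\label{eq:sub}
H_\lambda(\xi_n|P)\le n\bigl(H_\Psi(\xi|C)+\epsilon\bigr).
\end{equation}
It remains to transfer this estimate from $\rho$ back to $e$.

\begin{claim}
\label{claim:transfer}
For every $n\ge1$,
\[
H_\Phi(\xi_n|M)\le H_\lambda(\xi_n|P)+\Tr\eta(\rho)+1+n\epsilon\log|\xi| .
\]
\end{claim}
\begin{proof}
Let $k=|\xi|^n$ and $g(t)=-t\log(t+\frac1k)$. The function $g$ is operator concave on $[0,\infty)$, because $g(t)=\eta(t+\frac1k)+\frac1k\log(t+\frac1k)$. Also $0\le\eta(t)-g(t)\le\frac1k$, and $\eta(0)=g(0)=0$. For $p\in\xi_n$ put $a_p=\Psi(p)^{1/2}\in C$ and
\[
x_p=a_pea_p,\qquad y_p=a_p\rho a_p,\qquad y_p'=a_p\rho'a_p .
\]
We will use the identity $\Tr\eta(ww^*)=\Tr\eta(w^*w)$. The support of $x_p$ has trace at most one, so
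\[
H_\Phi(\xi_n|M)=\sum_p\Tr\eta(x_p)\le1+\sum_p\Tr g(x_p).
\]

Since $T_i^*$ is a $C$--bimodule map, $T_i^*(x_p)=y_p+y_p'$. It is also u.c.p.\ and trace preserving, so Jensen's operator inequality gives $\Tr g(x_p)\le\Tr g(y_p+y_p')$. By operator monotonicity of the logarithm,
\begin{align*}
\Tr g(y_p+y_p')&=-\Tr y_p\log(y_p+y_p'+\tfrac1k)-\Tr y_p'\log(y_p+y_p'+\tfrac1k)\\
&\le\Tr\eta(y_p)+(\log k)\Tr y_p' .
\end{align*}
Here $\sum_p\Tr y_p'=\Tr\rho'<\epsilon$.

Finally, $\lambda(\cdot\otimes p)$ has density $\rho^{1/2}a_p^2\rho^{1/2}$, and these densities add up to $\rho$. Therefore
\[
H_\lambda(\xi_n|P)=\sum_p\Tr\eta(y_p)-\Tr\eta(\rho).
\]
Combining these relations proves Claim~\ref{claim:transfer}.
\end{proof}

The number $\Tr\eta(\rho)$ is finite and does not depend on $n$. So Lemma~\ref{lem:rate}, Claim~\ref{claim:transfer} and~\eqref{eq:sub} give
\[
h(\alpha)\ge h_\mu(\xi,\sigma)-H_\Psi(\xi|C)-\epsilon(1+\log|\xi|).
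\]
As $\epsilon$, $\xi$ and $\Psi$ were arbitrary, $h(\alpha)\ge h(\theta|_C)$. This completes the proof of~(b).
\end{proof}

\section{Free group factors and decay of correlations.}
\label{sec:appl}

\begin{lemma}
\label{lem:Z}
Let $(C,\psi,\theta)$ be an asymptotically abelian system, and let $Z$ be the weak$^*$ closed span of the eigenoperators of $\theta$. Then $Z$ is a von Neumann subalgebra of the center of $C$. Let $E_Z$ be the $\psi$--preserving expectation onto $Z$. If $E_Z(c)=0$, then $c_m\to0$ weak$^*$ in density.
\end{lemma}

\begin{proof}
Eigenoperators are closed under products and adjoints. If $y$ is one, then $[x,y_m]$ is a unimodular multiple of $[x,y]$, so $y$ is central.

Suppose $E_Z(c)=0$ and $|\zeta|=1$. Then $\mean_m(\zeta^{-m}c_m)$ is an eigenoperator in the kernel of $E_Z$, so it is zero. Hence the spectral measure of $c\Omega$ has no atoms. By Wiener's lemma, $c_m\Omega\to0$ weakly in density. This suffices, because $\Omega$ is separating.
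\end{proof}

The idea that asymptotic commutation in a free group factor forces injectivity is due to Ozawa~\cite{O1},~\cite{O2}. The deformation argument used below is Popa's~\cite{P2}.

\begin{cor}
\label{cor:inj}
Let $(M,\tau,\alpha)$ be a tracial system. Suppose $M$ is injective, or is a II$_1$ subfactor of $L(\mathbf F_2)$, for example any free group factor. Then every component $C$ is injective, and
\[
h(\alpha)=\sup_C\hc(\theta|_C).
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, only injectivity has to be shown. Proposition~\ref{prop:CD} gives a conditional expectation from $P$ onto $C^\flat$. We saw in Claim~\ref{claim:form} that $C$ is invariant under the modular group of $C^\flat$. So there is a conditional expectation $E:P\to C$. If $M$ is injective then so is $P$, and we are done.

Assume $M$ is a II$_1$ subfactor of $L(\mathbf F_2)$. Represent $P$ on a Hilbert space $\Hc$, and fix an ultrafilter $\Uc$ on $\Ints$ containing all sets of density one.

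\begin{claim}
\label{claim:ext}
Suppose $y\in P$ and $\lim_\Uc y_m=0$ weak$^*$. Then the map $T(x)=\lim_\Uc y_m^*xy_m$ on $P$ extends to a completely positive map $B(\Hc)\to P$.
\end{claim}
\begin{proof}
Let $N=M_n(\Cpx)\otimes L(\mathbf F_2)$, and let $(a^{(m)})$ be a bounded sequence in $N$ tending weak$^*$ to zero along $\Uc$. We first show that the positive functional
\begin{equation}
\label{eq:min}
x\otimes w^{\op}\mapsto\lim_\Uc\,(xa^{(m)}w,a^{(m)})_{L^2(N)}
\end{equation}
is continuous on $N\otimes_{\min}N^{\op}$.

Regard $L(\mathbf F_2)$ as the free semicircular algebra $\Gamma(\Reals^2)$, and put $\widetilde N=M_n(\Cpx)\otimes\Gamma(\Reals^2\oplus\Reals^2)$. Rotating the first summand towards the second through the angle $t$ gives free Bogoljubov automorphisms $\beta_t$ of $\widetilde N$. They tend pointwise to the identity in $\|\cdot\|_2$ as $t\to0$. The map $E_N\circ\beta_t$ multiplies tensors of length $j$ by $\cos^jt$, so it is compact on $L^2(N)$ for $0<t<\pi/2$. Thus $\beta_t(a^{(m)})$ lies asymptotically in $L^2(\widetilde N)\ominus L^2(N)$, which is a multiple of the coarse $N$--bimodule. Hence the functionals
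\[
x\otimes w^{\op}\mapsto\lim_\Uc\,(x\beta_t(a^{(m)})w,\beta_t(a^{(m)}))
\]
are uniformly bounded for the minimal norm. Since $(a^{(m)})$ is bounded in norm, they converge pointwise to~\eqref{eq:min} as $t\to0$. This proves the continuity.

Let $p\le q$ be in $\Fc$. As $P$ is a factor, $qPq$ embeds nonunitally in some $N$ as above. Apply~\eqref{eq:min} to $a^{(m)}=qy_mp$ and let $q$ increase, using~\eqref{eq:tight}. We find that
\[
x\otimes w^{\op}\mapsto\Tr(pT(x)pw)
\]
is a bounded positive functional on $P\otimes_{\min}(pPp)^{\op}$. Extend it to a positive functional on $B(\Hc)\otimes_{\min}(pPp)^{\op}$. Its second marginal is at most $\|y\|^2\Tr$. So the Radon--Nikodym theorem gives a completely positive map $B(\Hc)\to pPp$ extending $pT(\cdot)p$. A cluster point of these maps, as $p$ increases, proves Claim~\ref{claim:ext}.
\end{proof}

Let $r$ be the largest central projection of $C$ such that $Cr$ is injective. It is $\theta$--fixed, so $r\in Z$. Suppose $r\ne1$. Then $C(1-r)$ is not abelian, so it contains some $y\ne0$ with $E_Z(y)=0$. By Lemma~\ref{lem:Z}, Claim~\ref{claim:ext} applies to $y$; let $\widehat T$ be the extension it provides.

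Put $w=T(1)\in C(1-r)$. Since $C\subseteq C^\flat$, we have $T(c)=cw=wc$ for $c\in C$. Also $\psi(w)=\psi(y^*y)>0$. Choose $\delta>0$ with $r'=1_{[\delta,\infty)}(w)\ne0$. Then $x\mapsto w^{-1}r'E(\widehat T(x))$ is a conditional expectation from $B(r'\Hc)$ onto $Cr'$. So $Cr'$ is injective, contrary to the maximality of $r$.
\end{proof}

The hypothesis of the next corollary is a fourth order form of asymptotic freeness. For example, it holds for the free Bogoljubov automorphism of any orthogonal operator with continuous spectrum.

\begin{cor}
\label{cor:otoc}
Let $(M,\tau,\alpha)$ be a weakly mixing tracial system. Suppose that, for all centered $a,b,c,d\in M$,
\[
\lim_{n\to\infty}\frac1{2n+1}\sum_{|m|\le n}\tau\bigl(a\,\alpha^m(b)\,c\,\alpha^m(d)\bigr)=0 .
\]
Then the only coupling of $M$ with any classical system is $\Phi(f)=\mu(f)1$. In particular, $\hc(\alpha)=h(\alpha)=0$.
\end{cor}

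\begin{proof}
By Theorem~\ref{thm:main}(a), it suffices to show that $eCe=\Cpx e$ for every component $C$. The compression of an eigenoperator of $\theta$ is an eigenoperator of $\alpha$, hence a scalar. So $eZe=\Cpx e$, and we need only consider self-adjoint $c\in C$ with $E_Z(c)=0$.

Let $x\in M$ be centered. Put $v^{(m)}=c_mxc_m\in L^2(P,\Tr)$ and $b^{(k)}=ecc_ke\in M$. Then
\[
(v^{(m+k)},v^{(m)})=\tau\bigl(x^*\alpha^m(b^{(k)})\,x\,\alpha^m(b^{(k)})^*\bigr).
\]
Split $b^{(k)}$ into its scalar and centered parts. By ergodicity and the hypothesis, the averages over $m$ tend to $|\psi(cc_k)|^2\|x\|_2^2$. By Lemma~\ref{lem:Z}, this tends to zero in density as a function of $k$. Van der Corput's lemma now shows that the averages of $v^{(m)}$ tend to zero. Hence $T_c(x)=0$.

Put $w=T_c(1)$, a $\theta$--fixed central element of $C$. By Lemma~\ref{lem:T},
\[
\Tr(dwx)=\Tr(T_c(d)x)=\Tr(d\,T_c(x))=0,\qquad(d\in C).
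\]
If $r$ is the support of $w$, then $\psi(c^2(1-r))=\psi(w(1-r))=0$. So $c$ belongs to $Cr$, which is the weak$^*$ closure of $Cw$. Therefore $\tau(ece\,x)=\Tr(cx)=0$ for every centered $x$, and $ece$ is a scalar.
\end{proof}

\section{Two examples.}
\label{sec:ex}

The first example shows that in Theorem~\ref{thm:main} components cannot be replaced with subsystems of $M$. It also shows that in Corollary~\ref{cor:otoc} it is not enough for the correlations to be small.

\begin{prop}
\label{prop:corner}
For every $k\ge2$ there is a mixing automorphism $\alpha$ of the free group factor $M=L(\mathbf F_{k^2-k+1})$ such that $\hc(\alpha)=\infty$ and
\begin{equation}
\label{eq:small}
\limsup_{|m|\to\infty}\bigl|\tau(a\,\alpha^m(b)\,c\,\alpha^m(d))\bigr|\le\tfrac1k\,\|a\|_2\|b\|_2\|c\|_2\|d\|_2
\end{equation}
for all centered $a,b,c,d\in M$. Consequently, for centered $a$ and $b$,
\[
\liminf_{|m|\to\infty}\|[a,\alpha^m(b)]\|_2^2\ge2(1-\tfrac1k)\|a\|_2^2\|b\|_2^2 .
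\]
\end{prop}

\begin{proof}
Let $\Lambda=\bigoplus_\Ints\Ints$ and $\Gamma=\Lambda*\langle s\rangle$, where $s$ has order $k$. Let $\theta$ shift $\Lambda$ and fix $s$. Let $e=\frac1k\sum_js^j\in L(\Gamma)$, and put
\[
M=eL(\Gamma)e,\qquad\tau=k\tau_\Gamma,\qquad\alpha=\theta|_M .
\]
By~\cite{D1} and~\cite{D2}, $L(\Gamma)\cong L(\mathbf F_{2-1/k})$ and $M\cong L(\mathbf F_{k^2-k+1})$.

The Fourier coefficients $\hat a(g)$ of an element $a\in M$ are bi-invariant under $\langle s\rangle$. If $a$ is centered, they vanish on $\langle s\rangle$. All other elements of $\Gamma$ have infinite orbits, so $\alpha$ is mixing. Moreover,
\begin{equation}
\label{eq:l2}
\|a\|_2^2\ge k^3\sum_{\ell\in\Lambda\setminus\{1\}}|\hat a(\ell)|^2 .
\end{equation}

Let $g_1,\ldots,g_4\in\Gamma\setminus\langle s\rangle$, let $|m|$ be large, and suppose
\[
g_1\theta^m(g_2)=\theta^m(g_4)^{-1}g_3^{-1}.
\]
Consider the $\Lambda$--syllables of the reduced words. On the left, those supported near $0$ come first, then at most one mixed syllable, then those supported near $m$. On the right the order is the opposite. So each side has exactly one $\Lambda$--syllable, and it is mixed. The solutions are therefore precisely
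\[
g_1=s^{j_1}\ell s^{-j_2},\quad g_2=s^{j_2}\ell's^{-j_3},\quad g_3=s^{j_3}\ell^{-1}s^{-j_4},\quad g_4=s^{j_4}\ell'^{-1}s^{-j_1},
\]
with $\ell,\ell'\in\Lambda\setminus\{1\}$. Hence, for finitely supported centered elements and large $|m|$,
\[
\tau(a\,\alpha^m(b)\,c\,\alpha^m(d))=k^5\sum_{\ell\ne1}\hat a(\ell)\hat c(\ell^{-1})\sum_{\ell'\ne1}\hat b(\ell')\hat d(\ell'^{-1}).
\]
Now~\eqref{eq:small} follows from~\eqref{eq:l2}, the Cauchy--Schwarz inequality and Kaplansky's density theorem. The commutator estimate follows by expanding the square and using mixing.

The map $\Phi(f)=efe$ is a coupling of the Bernoulli shift $L(\Lambda)=L^\infty(\Tcirc^\Ints)$ with $M$. Let $\xi=\{p_1,\ldots,p_n\}$ be a partition into sets of equal measure depending on one coordinate. Let $\gamma:\Cpx^n\to M$ send the $j$th minimal projection to $ep_je$. Since $e$ is free from $L(\Lambda)$,
\[
\tau(ep_je\,\Phi(p_i))=\frac1k\cdot\frac{\delta_{ij}}n+\Bigl(1-\frac1k\Bigr)\frac1{n^2}.
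\]
For this distribution, the conditional entropy of $i$ given $j$ is at most $\log2+(1-\frac1k)\log n$. By~\eqref{eq:cnt}, $\hc(\gamma;\alpha)\ge\frac1k\log n-\log2$. Since $n$ is arbitrary, $\hc(\alpha)=\infty$.
\end{proof}

A tracial system has {\em completely positive entropy} if $\hc(\gamma;\alpha)>0$ for every channel $\gamma$ whose range is not $\Cpx1$. It is an {\em entropic K--system} if $\lim_n\hc(\gamma;\alpha^n)=H(\gamma)$ for every channel $\gamma$; see~\cite{NT1},~\cite{GN},~\cite{NS}. The coupling used below is the familiar Gaussian (anti-Wick) quantization map. A different construction, for quantized cat maps, yields K--systems; see~\cite{N}.

\begin{thm}
\label{thm:RS}
The hyperfinite II$_1$ factor has an asymptotically abelian automorphism $\alpha$ of completely positive entropy that is not an entropic K--system. More precisely, there is a channel $\gamma$ such that $\hc(\gamma;\alpha^n)\le H(\gamma)-\frac1{200}$ for every $n\ge1$.
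\end{thm}

\begin{proof}
For a measure $\nu$ on $\Reals/2\pi\Ints$ and $n\ne0$, let $\nu_n$ be its image under $t\mapsto nt$. Take a positive singular measure $\nu$ of mass $\frac14$ whose Fourier coefficients tend to zero, for example a multiple of a suitable Riesz product~\cite[Chapter~V]{Zy}. Given two singular measures, almost every translate of the first is singular to the second, by Fubini's theorem. So after translating $\nu$ we may assume
\[
\nu_n\perp\nu_{-n},\qquad(n\ge1).
\]

For $g\in\Lambda=\bigoplus_\Ints\Ints$ put $\hat g(t)=\sum_jg_je^{ijt}\in L^2(\nu)$. Let $(M,\tau)$ be the twisted group von Neumann algebra generated by unitaries $u(g)$ with
\[
u(g)u(g')=e^{i\operatorname{Im}(\hat g,\hat g')}u(g+g').
\]
Let $\alpha$ be induced by the shift. Since the Fourier coefficients of $\nu$ tend to zero, $\|[u(g),\alpha^m(u(g'))]\|\to0$. So $\alpha$ is asymptotically abelian.

The algebra $M$ is injective because $\Lambda$ is abelian. To see that it is a factor, suppose $u(g)$ is central. The numbers $\operatorname{Im}(\hat g,e^{imt})$ lie in $\pi\Ints$ and tend to zero, so only finitely many are nonzero. Up to a constant they are the Fourier coefficients of the singular measure $\hat g\,(\nu-\nu_{-1})$, which must therefore vanish. So $\hat g=0$ almost everywhere for the nonatomic measure $\nu$, and $g=0$. Thus $M$ is the hyperfinite II$_1$ factor.

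\begin{claim}
\label{claim:cpe}
$\alpha$ has completely positive entropy.
\end{claim}
\begin{proof}
Let $W(v)$, for $v\in L^2(\nu)$, be Weyl operators on a symmetric Fock space. We normalize them so that $W(v)W(v')=e^{-i\operatorname{Im}(v,v')}W(v+v')$ and the vacuum expectation of $W(v)$ is $e^{-\|v\|^2/2}$. Then $g\mapsto u(g)\otimes W(\hat g)$ is a unitary representation of $\Lambda$. Applying the vacuum state gives a u.c.p.\ map $\Phi:C(\Tcirc^\Ints)\to M$, which acts on characters by
\[
\Phi(z^g)=e^{-\|\hat g\|^2/2}u(g).
\]
It is equivariant and $\tau\circ\Phi$ is Haar measure, so it extends to a coupling of $L^\infty(\Tcirc^\Ints)$ with $M$.

Let $\gamma:B\to M$ be a channel and suppose $\gamma(b)$ is not a scalar. Then $\tau(\gamma(b)\Phi(z^g))\ne0$ for some $g\ne0$. So there is a finite partition $\xi$, measurable with respect to $z^g$, that is not independent of $B$ in the state $\lambda_\Phi\circ(\gamma\otimes\id)$. The shifts of $g$ are linearly independent, so the shifts of $\xi$ are independent. Hence the right side of~\eqref{eq:cnt} is positive. This proves Claim~\ref{claim:cpe}.
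\end{proof}

Let $u_j=u(\delta_j)$. Then $u_ju_l=e^{2i\vartheta(j-l)}u_lu_j$, where $\vartheta(m)=\int\sin(mt)\,d\nu(t)$. The next claim is an uncertainty principle that holds uniformly along all arithmetic progressions.

\begin{claim}
\label{claim:unc}
Fix $n\ge1$. For all large $N$, there are no state $\omega$ on $M$ and unimodular multiples $v_j$ of $u_{nj}$, $(0\le j<N)$, such that $\sum_j\omega(|v_j-1|^2)\le N/25$.
\end{claim}
\begin{proof}
The measure $\chi=\nu_n-\nu_{-n}$ has total variation $\frac12$. Let $\kappa=\delta_0-\exp(-\chi)$, the exponential being taken for convolution. Then
\[
\int e^{imt}\,d\kappa(t)=1-e^{-2i\vartheta(nm)},\qquad\|\kappa\|\ge\tfrac12-(e^{1/2}-\tfrac32)>\tfrac13 .
\]
Let $\Theta$ be the $N\times N$ matrix with entries $\Theta_{jl}=\int e^{i(j-l)t}\,d\kappa(t)$. We use the unnormalized trace norm on matrices. Schur multiplication by $\Theta$ is an integral against $\kappa$ of conjugations by diagonal unitaries, so $\|\Theta\circ X\|_1\le\|\kappa\|\,\|X\|_1$ for every matrix $X$.

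Pair $\Theta/N$ with the Toeplitz matrix of a trigonometric polynomial $f$ with $\|f\|_\infty\le1$. In the limit this gives $\int f\,d\kappa$. Hence
\begin{equation}
\label{eq:theta}
\liminf_N\|\Theta\|_1/N\ge\|\kappa\|.
\end{equation}

Suppose $\omega$ and the $v_j$ exist. Let $\Omega$ be the GNS vector of $\omega$, and put $a_j=(v_j-1)\Omega$ and $b_j=(v_j^*-1)\Omega$. Then $\sum\|a_j\|^2=\sum\|b_j\|^2\le N/25$. With $G_{jl}=\omega(v_jv_l)$ we have
\[
\Theta_{jl}G_{jl}=\omega([v_j,v_l])=(a_l,b_j)-(a_j,b_l),\qquad
G_{jl}-1=(a_l,v_j^*\Omega)+(\Omega,b_j).
\]
A matrix with entries $(x_l,y_j)$ has trace norm at most $(\sum\|x_l\|^2)^{1/2}(\sum\|y_j\|^2)^{1/2}$. Writing $\Theta_{jl}=\Theta_{jl}G_{jl}-\Theta_{jl}(G_{jl}-1)$, we obtain
\[
\|\Theta\|_1\le\tfrac2{25}N+\tfrac25\|\kappa\|N .
\]
If this held for infinitely many $N$, then~\eqref{eq:theta} would give $\|\kappa\|\le\frac2{15}$. This contradiction proves Claim~\ref{claim:unc}.
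\end{proof}

Divide the circle into $32$ equal arcs. Let $\gamma$ be the inclusion of the algebra spanned by the corresponding spectral projections of $u_0$, so that $H(\gamma)=\log32$. Put $\epsilon=\frac1{200}$ and suppose $\hc(\gamma;\alpha^n)>\log32-\epsilon$.

For every large $N$ there is then a decomposition $\tau=\sum_I\tau_I$, indexed by $I=(i_0,\ldots,i_{N-1})$, whose value in the definition of $H(\gamma,\ldots,\alpha^{n(N-1)}\circ\gamma)$ exceeds $N(\log32-\epsilon)$. For each $j$ it determines a joint distribution of the index $i_j$ and the arc $R_j$ containing the value of $u_{nj}$. The entropy of $I$ is at most the sum of the entropies of the $i_j$. So the value of the decomposition is at most $\sum_j(\log32-H(R_j|i_j))$, and
\[
\sum_jH(R_j|i_j)<N\epsilon .
\]

Given $i_j$, guess the most likely value of $R_j$. Since $1-t\le-\log t$, the guess is wrong with probability at most $H(R_j|i_j)$. By averaging, there is an $I$ such that, in the state $\omega=\tau_I/\tau_I(1)$, the $N$ probabilities of error add up to less than $N\epsilon$. Let $v_j$ be $u_{nj}$ divided by the midpoint of the guessed arc. Then
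\[
\sum_j\omega(|v_j-1|^2)\le N\bigl((\pi/32)^2+4\epsilon\bigr)<N/25 .
\]
This contradicts Claim~\ref{claim:unc} and completes the proof.
\end{proof}

\end{document}
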